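\documentclass[11pt,fleqn]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb,amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\bf e}}
\newcommand{\Sol}{{\cal S}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}

\begin{document}

\title{\bf Completeness of the Darboux-B\"acklund transformation
for the static 2-dimensional continuum Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which solutions of the Euclidean $O(3)$ sigma model are limits
of iterated Darboux-B\"acklund transforms of a given regular solution,
assuming that its Hopf differential defines a complete metric. If the zeros
of this differential are simple, then the differential and the conserved
charges are the only obstructions. On the plane, with a polynomial Hopf
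differential, every orbit is dense if the degree is $0$ or $1$, and no orbit
is dense if the degree is higher. Every solution with a constant non-zero Hopf
differential on a simply connected plane domain is a limit of multi-soliton
solutions.
\end{abstract}

\section{Introduction}

The subject of this paper is the $O(3)$ $\sigma$-model
\begin{equation}\label{model}
 n_{,xx}+n_{,yy}+(n_{,x}^2+n_{,y}^2)\,n=0\ ,\qquad n\in\R^3\ ,\quad n^2=1\ .
\end{equation}
Its solutions, the harmonic maps into $S^2$, are the equilibria of the
classical Heisenberg ferromagnet in two dimensions \cite{BePo}. In geometry
they arise as Gauss maps of surfaces of constant mean curvature \cite{RV}.

Cie\'sli\'nski and Czarnecka \cite{CC} constructed a Darboux-B\"acklund
transformation for \eqref{model} and applied it once to the simplest
background, the helix. The transformation is a case of dressing by simple
factors \cite{ZM,Uh,TU}. Its iteration and its relation to the classical
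transformations of surfaces are well understood \cite{SW,Pa,BDLQ}. Less is
known about the set of solutions it produces. The orbit of the helix under the
full dressing group contains the solutions of (semisimple) finite type
\cite{DW,BP}. On the other hand, dressing by loops holomorphic in the unit
disc is not transitive even on surfaces without umbilics \cite{DH1}. Dressing
preserves the Hopf differential. Wu \cite{Wu} found further algebraic
invariants, and Dorfmeister and Haak \cite{DH2} proved that the action is free
when umbilics are present. Related approximation results concern finite-gap
data, either in the periodic case \cite{Kl} or, for other equations, on the
level of jets \cite{QS}. The analogous question in general relativity is known
as the Geroch conjecture \cite{HE}.

Here we describe the closure of the orbit of an arbitrary regular seed whose
Hopf differential defines a complete metric (Theorem~\ref{main}). No
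periodicity, decay or finite type condition is imposed, and umbilics are
allowed. We show that a Darboux matrix which exists only as a formal power
series can be replaced, with an arbitrarily small error, by finitely many
genuine transformations. The formal algebra that we need is close to
\cite{Wu,DH2} and to the WKB transformation theory \cite{Vo,AKT}, and no
novelty is claimed for it. The new point is the passage from formal series to
convergent sequences of solutions, with the density results that follow.

\section{The spectral problem}

Throughout, $\Omega\subset\C$ is a simply connected domain, $z=x+iy$, and
$z_0\in\Omega$ is a base point. We write $\|\cdot\|$ for the operator norm and
put $\e_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\e_-=\e_+^\dagger$. With a smooth map $n:\Omega\to S^2$ we associate
\begin{equation}
 \Pi=\frac12\Big(I+\sum_{k=1}^3 n_k\sigma_k\Big),\quad A=\Pi\,\Pi_{,z}\,,\quad
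 a=\sqrt{\Tr(AA^\dagger)}\,,\quad Q=-\frac14\,n_{,z}\cdot n_{,z}\,,
\end{equation}
where $\sigma_k$ are the Pauli matrices. Then $A^2=0$ and
$(\Pi_{,z})^2=-QI$. Differentiating $\Pi^2=\Pi$ twice we get
\begin{equation}\label{ident}
 A_{,\bar z}-[A^\dagger,A]=\Pi\,\Pi_{,z\bar z}\,(I-\Pi)\ .
\end{equation}
Hence \eqref{model} is equivalent to $A_{,\bar z}=[A^\dagger,A]$, which is the
compatibility condition of
\begin{equation}\label{lin}
 d\Psi=\omega\Psi,\quad \omega=U\,dz+V\,d\bar z,\quad
 U=(\lambda^{-1}-1)A,\quad V=(1-\lambda)A^\dagger .
\end{equation}
This is the spectral problem of \cite{CC} with $\zeta=1/\lambda$, in the gauge
where $\omega=0$ at $\lambda=1$. We normalize $\Psi(z_0,\lambda)=I$. Then
\begin{equation}\label{real}
 \Psi\ \mbox{is holomorphic in}\ \lambda\in\C\setminus\{0\},\quad \Psi(1)=I,\quad
 \Psi(1/\bar\lambda)^\dagger=\Psi(\lambda)^{-1}.
\end{equation}

For a solution of \eqref{model} the function $Q$ is holomorphic, and $Q\,dz^2$
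is the Hopf differential. As in \cite{CC} we assume $a>0$, and we call such
solutions {\it regular}. If $Q$ has no zeros this is automatic, because
$\Tr(A\Pi_{,z})=-Q$. We always assume $Q\not\equiv0$, and we denote by
$\Sol(Q)$ the set of regular solutions on $\Omega$ with the given $Q$. Limits
in $\Sol(Q)$ are uniform on compact sets, together with all derivatives.

\begin{prop}\label{recover}
Let $A$ be any smooth nowhere vanishing matrix function with $A^2=0$ for which
\eqref{lin} is compatible. Let $\Pi$ be the orthogonal projector onto
$\ker A$. Then $A=\Pi\Pi_{,z}$, and $\Pi$ defines a regular solution. A
sequence of regular solutions converges to a regular solution as soon as the
corresponding matrices $A$ do so locally uniformly.
\end{prop}

\begin{proof}
Let $h$ be a local section of $\ker A={\rm im}\,A$. Differentiating $Ah=0$ we
find $A(h_{,\bar z}-A^\dagger h)=0$. Therefore
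$A^\dagger h=(I-\Pi)h_{,\bar z}=\Pi_{,\bar z}h$. Since $A^\dagger$ vanishes on
$(\ker A)^\perp$, we have $A^\dagger=\Pi_{,\bar z}\Pi$, and \eqref{ident}
gives \eqref{model}. By the interior estimates for $\partial_{\bar z}$,
applied repeatedly to $A_{,\bar z}=[A^\dagger,A]$, local bounds for $A$ imply
local bounds for all its derivatives. The last assertion now follows from
$\Pi=AA^\dagger/a^2$.
\end{proof}

\section{Gauge transformations}

It is convenient to pass to a non-unitary gauge in which \eqref{lin} becomes
the equation $\lambda\psi''=q\psi$, where the prime means $d/dz$. This is a
version of the holomorphic potentials of \cite{DPW}. From now on a numerical
subscript on a series in $\lambda$ denotes its coefficient.

\begin{prop}\label{gauge}
{\rm (i)} For $n\in\Sol(Q)$ there is a smooth $SL(2,\C)$-valued function
$W(z,\lambda)$ on a neighbourhood of $\Omega\times\{0\}$, holomorphic in
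$\lambda$, such that
\begin{equation}\label{xi}
 dW\,W^{-1}+W\omega W^{-1}=\xi\,dz\ ,\qquad \xi=\lambda^{-1}\e_++q\,\e_-\ .
\end{equation}
The function $q(z,\lambda)$, called a potential of $n$, is holomorphic, and
$q_0=Q$.

{\rm (ii)} Let $n^{(k)}\to n$ in $\Sol(Q)$. On any simply connected
$\Omega'\Subset\Omega$ one can choose potentials of $n^{(k)}$ whose
coefficients converge locally uniformly to those of $q$.

{\rm (iii)} Every $q$ which is holomorphic in $z\in\Omega$ and polynomial in
$\lambda$, with $q_0=Q$, is a potential of some $n\in\Sol(Q)$, with $W$
holomorphic for $|\lambda|<1$.
\end{prop}

\begin{proof}
(i) The equations $\rho_{,\bar z}=-\rho V$, $\rho_{,\bar\lambda}=0$ for a row
vector $\rho$ are compatible, so they define a holomorphic vector bundle over
$\Omega\times\C$ \cite{KM}. By the previous proof, $L=\ker A$ is preserved by
$\partial_{\bar z}-A^\dagger$. Hence $\rho\mapsto\rho_0|_L$ maps our bundle,
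restricted to $\lambda=0$, holomorphically onto $L^*$. Line bundles over
$\Omega$ are trivial and $\Omega\times\C$ is Stein. By Cartan's Theorem B
there is a global holomorphic section $\rho$ such that $\rho_0A$ vanishes
nowhere.

Let $W[\rho]$ be the matrix with the rows $\rho$ and
$\lambda(\rho_{,z}+\rho U)$. At $\lambda=0$ these rows are $\rho_0$ and
$\rho_0A$, and they are independent. The row $\psi=\rho\Psi$ is holomorphic,
and $W[\rho]\Psi$ has the rows $\psi$, $\lambda\psi'$. Thus $\det W[\rho]$ is
holomorphic. Dividing $\rho$ by its square root we obtain $W=W[\rho]$ with
$\det W=1$, and then \eqref{xi} holds for small $\lambda\neq0$. Since
$W_0AW_0^{-1}=\e_+$, the function $q$ has no pole at $\lambda=0$. Let $h$ be
the first column of $W_0^{-1}$, so that $Ah=0$ and $\rho_0h=1$. The lower left
entry of \eqref{xi} gives
\[
 q_0=(\rho_0A)_{,z}\,h=-\rho_0Ah_{,z}=-\rho_0A\,\Pi_{,z}h=Q\ .
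\]

(ii) The row $\rho^{(k)}=\tau W$ satisfies
$\rho^{(k)}_{,\bar z}=-\rho^{(k)}V^{(k)}$ if
$\tau_{,\bar z}=\tau\,W(V-V^{(k)})W^{-1}$. We multiply the coefficient of this
equation by a cut-off function equal to $1$ near $\overline{\Omega'}$ and
invert $\partial_{\bar z}$ by the Cauchy transform. For large $k$ the Neumann
series gives a solution which is holomorphic in a fixed disc around
$\lambda=0$ and tends to $(1,0)$ with all derivatives. Then
$W[\rho^{(k)}]\to W$, and we normalize the determinant as in (i).

(iii) Let $\Phi'=\xi\Phi$, $\Phi(z_0)=I$. We use the Iwasawa decomposition
\cite[Theorem 8.1.1]{PS}. It says that a smooth loop in $SL(2,\C)$ is,
uniquely and with smooth dependence, the product of a loop extending
holomorphically to $|\lambda|<1$ and a loop in $SU(2)$ equal to $I$ at
$\lambda=1$. Write $\Phi=W\Psi$ accordingly. In
$d\Psi\,\Psi^{-1}=W^{-1}\xi W\,dz-W^{-1}dW$ the coefficient of $dz$ contains
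only the powers $\lambda^j$ with $j\geq-1$, and the coefficient of $d\bar z$
only those with $j\geq0$. This form is skew-Hermitean for $|\lambda|=1$ and
vanishes at $\lambda=1$. So it has the shape \eqref{lin} with
$A=W_0^{-1}\e_+W_0$, and Proposition~\ref{recover} applies. The Hopf
differential is $q_0\,dz^2$ by the computation in (i).
\end{proof}

Let $n,\hat n\in\Sol(Q)$; a hat marks all objects attached to $\hat n$. We say
that $n$ and $\hat n$ are {\it formally equivalent} if there is a formal
series $G=\sum_{j\geq0}G_j\lambda^j$, with coefficients smooth on $\Omega$,
such that
\begin{equation}\label{formal}
 dG=\hat\omega\,G-G\,\omega\ ,\qquad \det G_0\neq0\ .
\end{equation}
This is an equivalence relation. In terms of $g=\hat WGW^{-1}$, equation
\eqref{formal} says that $g$ has holomorphic coefficients and
$g'=\hat\xi g-g\xi$. Written out, this means
\begin{equation}\label{g}
 g=\begin{pmatrix}\alpha&\beta\\ \lambda(\alpha'+q\beta)&\alpha+\lambda\beta'\end{pmatrix},
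\end{equation}
\begin{equation}\label{ab}
 2\alpha'=\lambda(v\beta-\beta'')\ ,\qquad 2q\beta'+q'\beta=v\alpha-\alpha''\ ,
 \qquad v:=(\hat q-q)/\lambda\ .
\end{equation}
Here $\alpha_0$ is a non-zero constant. Dividing $g$ by a scalar series we
assume $\alpha(z_0,\lambda)=1$. Put $u=q-Q$ and $M\beta=2Q\beta'+Q'\beta$.
Then \eqref{ab} becomes the recursion $\alpha_0=1$,
\begin{align}
 &M\beta_j=-\alpha_j''+f_j\ ,\qquad f_j:=(v\alpha-2u\beta'-u'\beta)_j\ ,\label{rec1}\\
 &\alpha_{j+1}(z)=-\frac12\big(\beta_j'(z)-\beta_j'(z_0)\big)
   +\frac12\int_{z_0}^z(v\beta)_j\,dz\ .\label{rec2}
\end{align}
Note that $u_0=0$, so $f_j$ does not involve $\beta_j$.

If $Q$ has zeros, {\it we choose $z_0$ to be one of them}. Since
$M\beta=2\sqrt Q\,(\sqrt Q\beta)'$, a holomorphic solution of $M\beta=f$ can
then only be
\begin{equation}\label{Minv}
 \beta(z)=\frac1{2\sqrt{Q(z)}}\int_{z_0}^z\frac{f\,dz}{\sqrt Q}\ .
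\end{equation}
It exists if and only if
\begin{itemize}
\item[(A)] $f$ vanishes to order at least $m-1$ at each zero of $Q$ of order $m$,
\item[(B)] $\int f\,dz/\sqrt Q=0$ along every path from $z_0$ to a zero of $Q$
which meets no zero in between.
\end{itemize}
The necessity is clear. If (A) and (B) hold, every branch of \eqref{Minv}
extends holomorphically across every zero, and $\beta$ is single-valued by the
monodromy theorem. Thus the range of $M$ is closed under locally uniform
limits. Moreover $\beta$ depends continuously on $f$: near $z_0$ the integrand
is estimated by (A) and the Schwarz lemma, and near the zeros $\beta$ is
estimated by the maximum principle.

If $Q$ has no zeros, \eqref{Minv} solves $M\beta=f$ for every $f$, so any two
elements of $\Sol(Q)$ are formally equivalent. In both cases we call $g$
{\it normalized} if it is given by \eqref{g} and \eqref{rec1}--\eqref{Minv}.
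It is then determined by $q$ and $\hat q$.

Equations \eqref{ab} can also be solved, order by order, for $\alpha$ and $v$
when a formal series $q$ and $\beta=\lambda^jb(z)$ are given. We get
$\alpha=1+O(\lambda^{j+1})$ and the {\it elementary step}
\begin{equation}\label{step}
 g=I+O(\lambda^j)\ ,\qquad q\ \longmapsto\ q+\lambda^{j+1}Mb+O(\lambda^{j+2})\ .
\end{equation}

Formal equivalence can be tested by conservation laws of the kind found by
Pohlmeyer \cite{Po}. Let $\Sigma$ be the double cover of
$\Omega\setminus\{Q=0\}$ on which $\sqrt Q$ is single-valued, and let
$t^2=\lambda$. The Riccati equation
\begin{equation}\label{ric}
 S_{,z}+S^2-2\,\frac{a_{,z}}a\,S=\frac Q{t^2}\ ,\qquad
 S=\sum_{j\geq-1}S_jt^j\ ,\quad S_{-1}=\sqrt Q\ ,
\end{equation}
determines all $S_j$ in terms of $a$, $\sqrt Q$ and their derivatives. For
closed curves $\Gamma$ on $\Sigma$ we define the {\it charges}
\begin{equation}\label{charges}
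 I_j(\Gamma)=\oint_\Gamma\Big(S_j\,dz-\frac{\bar Q}{a^2}\,S_{j-2}\,d\bar z\Big)\ ,
 \qquad j\geq1\ .
\end{equation}

\begin{prop}\label{periods}
Formally equivalent solutions have the same charges. If all zeros of $Q$ are
simple, then the converse holds as well.
\end{prop}

\begin{proof}
Let $W$ be any invertible formal series satisfying \eqref{xi}, with a formal
potential $q$. Let $s=\sum_{j\geq-1}s_jt^j$ solve $s'+s^2=q/t^2$, with
$s_{-1}=\sqrt Q$. We first show that the charges are the WKB periods
\cite{Vo}:
\begin{equation}\label{voros}
 I_j(\Gamma)=\oint_\Gamma s_j\,dz\ .
\end{equation}
Choose $F:\Omega\to SU(2)$ with $FAF^{-1}=a\e_+$, as in \cite{CC}. Then
$F\Pi_{,z}F^{-1}=a\e_+-(Q/a)\e_-$, which fixes the off-diagonal part of
$dF\,F^{-1}$. The diagonal part is fixed by the compatibility condition. In
this gauge $\omega$ becomes
\begin{equation}\label{unitary}
 \omega^F=\begin{pmatrix}-\frac{a_{,z}}{2a}&\frac a\lambda\\[1ex]
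 \frac Qa&\frac{a_{,z}}{2a}\end{pmatrix}dz+
 \begin{pmatrix}\frac{a_{,\bar z}}{2a}&-\frac{\bar Q}a\\[1ex]
 -\lambda a&-\frac{a_{,\bar z}}{2a}\end{pmatrix}d\bar z\ .
\end{equation}
The matrix $FW_0^{-1}$ conjugates $\e_+$ to $a\e_+$, so it is upper triangular
and the ratio of its diagonal entries is $a$. Hence
$FW^{-1}(1,t^2s)^T=\varphi\,p$, where $p=(1,t^2S/a)^T$ for some series
$S=\sqrt Q/t+\ldots$, and $\varphi$ is a series in $t$ on $\Sigma$ with a
nowhere vanishing constant term. The equation for $s$ gives
$\omega^Fp-dp=(s\,dz+d\varphi/\varphi)\,p$. The first component of this
relation is
\[
 \Big(S-\frac{a_{,z}}{2a}\Big)dz+
 \Big(\frac{a_{,\bar z}}{2a}-\frac{t^2\bar QS}{a^2}\Big)d\bar z
 =s\,dz+\frac{d\varphi}\varphi\ ,
\]
and the $dz$-part of the second component is then \eqref{ric}. The
coefficients of $t^j$, $j\geq1$, in $d\varphi/\varphi$ are exact forms. This
proves \eqref{voros}, and shows that the forms in \eqref{charges} are closed.
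If $G$ satisfies \eqref{formal}, then $\hat WG$ brings $\omega$ to the form
\eqref{xi} with the potential $\hat q$. So $n$ and $\hat n$ have the same
charges.

Conversely, let the charges agree and let $Q$ have zeros, all of them simple.
Suppose that elementary steps have already brought $q$ to a form with
$\hat q-q=\lambda^{j+1}f+O(\lambda^{j+2})$. Then
$\hat s_{2j+1}-s_{2j+1}=f/(2\sqrt Q)$, so $\oint_\Gamma f\,dz/\sqrt Q=0$ for
all $\Gamma$. Let $\Gamma$ run along a path from $z_0$ to a zero, once around
that zero, back, and once around $z_0$. Shrinking the two circles we obtain
(B), while (A) is void. Thus $f=Mb$, and the step \eqref{step} raises $j$ by
one. The product of all these steps converges as a formal series.
\end{proof}

The series $g$ need not converge, and we have to control its growth. Factorial
bounds for such series are familiar from WKB theory \cite{AKT}. What we need
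is a bound whose rate does not depend on the potentials and improves with the
size of the domain. Let ${\rm dist}$ be the distance in the metric
$|Q||dz|^2$, and let $B_r=\{z\in\Omega:{\rm dist}(z_0,z)\leq r\}$. The metric
is {\it complete} if all $B_r$ are compact.

\begin{prop}\label{growth}
Let $n,\hat n\in\Sol(Q)$ be formally equivalent and let $B_{2R}$ be compact.
Then there is a constant $C$ such that the normalized series $g$ satisfies
\begin{equation}\label{gevrey}
 \sup_{B_R}\|g_N\|\leq C\Big(\frac{5N}R\Big)^{2N},\qquad N\geq1\ .
\end{equation}
\end{prop}

\begin{proof}
Let $z_1,\ldots,z_p$ be the zeros of $Q$ in $B_{2R}$ different from $z_0$. Fix
$\eta>0$ so small that the closed $\eta$-balls $\Delta_i$ around $z_i$
($0\leq i\leq p$) are disjoint topological discs with no further zeros, and
that the closed set
\[
 {\cal R}=\{r\in[R,2R-\eta]\ :\ |r-{\rm dist}(z_0,z_i)|\geq2\eta\ \mbox{ for all }i\}
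\]
has measure at least $R/2$. Let $r\in{\cal R}$ and ${\rm dist}(z_0,z)=r$. Then
$z$ lies at a distance at least $\eta$ from all zeros of $Q$. Take a shortest
path from $z_0$ to $z$. Any $\Delta_i$ which it meets lies in $B_r$, so for
$i\geq1$ we can go around $\Delta_i$ along its boundary. This gives a path in
$B_r$ from $\partial\Delta_0$ to $z$. On this path $|Q|$ is bounded from
below, and its Euclidean length is bounded, uniformly in $r$ and $z$.

It is enough to consider large $N$. Put $\delta=R/(2N+2)<\eta$ and
$T=4/\delta^2$. Choose $r_0>r_1>\ldots>r_{N+1}$ in ${\cal R}$ with
$r_j-r_{j+1}\geq\delta$, and let $|\cdot|_j$ be the supremum over $B_{r_j}$.
By the maximum principle, for a holomorphic function this supremum is attained
at a point with ${\rm dist}(z_0,z)=r_j$. We claim that for $0\leq j\leq N$
\begin{equation}\label{claim}
 |\alpha_j|_j\leq T^j\ ,\qquad |\beta_j|_{j+1}\leq T^{j+2/3}\ ,\qquad
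 |\beta_j'|_{j+1}\leq\tfrac12\,T^{j+1}\ .
\end{equation}
Below, the constants in $O(\cdot)$ depend on $R,\eta,q,\hat q$, but not on $j$
or $N$.

The first inequality holds for $j=0$. Assume that it holds up to $j$ and that
the other two hold up to $j-1$. The $k$-th coefficients of $u,u',v$ are
bounded on $B_{2R}$ by $C_1^{k+1}$, for some $C_1$. So for $T\geq2C_1$ we have
$|f_j|_j=O(T^j)$.

Let ${\rm dist}(z_0,z)=r_{j+1}$. In the local coordinate $w=\int\sqrt Q\,dz$
the function $\alpha_j$ is holomorphic and bounded by $T^j$ on the disc of
radius $\delta$ around $w(z)$. The Cauchy inequalities give
$|\alpha_{j,w}|\leq T^j/\delta$ and $|\alpha_{j,ww}|\leq2T^j/\delta^2$ at $z$.
Since $\alpha_j'=\sqrt Q\,\alpha_{j,w}$ and
$\alpha_j''=Q\alpha_{j,ww}+(\sqrt Q)'\alpha_{j,w}$, we obtain
\begin{equation}\label{cauchy}
 |\alpha_j'|_{j+1}=O(T^{j+1/2})\ ,\qquad
 \left|\frac{\alpha_j''(z)}{2Q(z)}\right|\leq\frac14\,T^{j+1}+O(T^{j+1/2})\ .
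\end{equation}
The fixed disc $\Delta_0$ lies in the interior of $B_R$, so $\alpha_j''=O(T^j)$
there. By \eqref{rec1}, \eqref{Minv} and the Schwarz lemma, $\beta_j=O(T^j)$
on $\partial\Delta_0$. Now we integrate
$(\sqrt Q\beta_j)'=(f_j-\alpha_j'')/(2\sqrt Q)$ along the path constructed
above, taking the term with $\alpha_j''$ by parts. By \eqref{cauchy} this
gives $|\beta_j|_{j+1}=O(T^{j+1/2})$. Next, from
$2Q\beta_j'=-\alpha_j''+f_j-Q'\beta_j$ and \eqref{cauchy},
\[
 |\beta_j'|_{j+1}\leq\tfrac14\,T^{j+1}+O(T^{j+1/2})\ .
\]
For large $T$ the last two inequalities of \eqref{claim} follow. Finally,
\eqref{rec2} yields
$|\alpha_{j+1}|_{j+1}\leq\frac12T^{j+1}+O(T^{j+2/3})\leq T^{j+1}$, which
closes the induction.

By \eqref{g}, \eqref{claim} and \eqref{cauchy}, $g_N=O(T^{N+1})$ on $B_R$.
Since $T=16(N+1)^2/R^2$, this implies \eqref{gevrey}.
\end{proof}

\section{The Darboux-B\"acklund transformation}

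Let $0<|\mu|<1$, let $\ell$ be a line in $\C^2$, and let $P(z)$ be the
orthogonal projector onto $\Psi(z,\mu)\ell$. The transformation is defined by
\begin{equation}\label{DB}
 \tilde\Psi=D\,\Psi\,D(z_0)^{-1},\quad D=I+(\gamma_\mu-1)P,\quad
 \gamma_\mu(\lambda)=\frac{(\lambda-\mu)(1-\bar\mu)}{(1-\bar\mu\lambda)(1-\mu)}\ .
\end{equation}
We recall why it works. The residue of $\tilde\Psi$ at $\lambda=\mu$ is a
multiple of $(I-P)\Psi(\mu)P(z_0)=0$. Since
$D(1/\bar\lambda)^\dagger=D(\lambda)^{-1}$ and $\det\tilde\Psi=1$, there is no
pole at $1/\bar\mu$ either, and $\tilde\Psi$ satisfies \eqref{real}. The
matrix $D$ is holomorphic and invertible at $0$ and $\infty$. So, by the
Liouville theorem, $d\tilde\Psi\,\tilde\Psi^{-1}$ has the form \eqref{lin}
with
\begin{equation}\label{Atilde}
 \tilde A=D_0\,A\,D_0^{-1}\ ,\qquad D_0=D|_{\lambda=0}\ .
\end{equation}
Proposition~\ref{recover} gives a regular solution $\tilde n$. The Taylor
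series of $D$ at $\lambda=0$ satisfies \eqref{formal} with
$\hat\omega=\tilde\omega$. For the corresponding $g$, the term $g_0$ commutes
with $\e_+$, and the lower left entry of $g'=\tilde\xi g-g\xi$ at order zero
gives $\tilde Q=Q$. Thus $\tilde n$ lies in $\Sol(Q)$ and is formally
equivalent to $n$.

Solutions obtained from $n$ in finitely many such steps will be called
{\it descendants} of $n$. They form the {\it orbit} of $n$, which does not
depend on the choice of $z_0$.

\begin{rem}
The matrix $D$ is the Darboux matrix of \cite{CC} with $\zeta_1=\bar\mu$,
${\cal N}_0=I$, and the free phase fixed by $D(1)=I$. In this gauge the new
solution has to be read off from $\ker\tilde A$, i.e., the matrix $E_3$ of
\cite{CC} has to be recomputed from $\tilde A$.
\end{rem}

Simple factors are known to generate the rational unitary loops \cite{Uh}. We
need an approximate statement of this kind, with restricted poles. Let
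${\cal A}$ be the Banach algebra of functions continuous for
$|\lambda|\leq\varepsilon$ and holomorphic for $|\lambda|<\varepsilon$.

\begin{prop}\label{dense}
Let ${\cal O}$ be a non-empty open subset of $\{\varepsilon<|\mu|<1\}$. The
matrices $I+(\gamma_\mu-1)P$, where $\mu\in{\cal O}$ and $P$ is a constant
orthogonal projector of rank one, generate a dense subgroup of
$GL(2,{\cal A})$.
\end{prop}

\begin{proof}
Let ${\cal G}$ be the closure of this subgroup. Let ${\cal F}$ be the set of
$f\in{\cal A}$ such that $\exp(rfP)\in{\cal G}$ for all $r\in\R$ and all $P$.
It is a closed real subspace. Letting $k\to\infty$ in
$(\gamma_{\mu+\nu/k}/\gamma_\mu)^k$ we see that
$\nu f_++\bar\nu f_-\in{\cal F}$ for $\nu\in\C$ and $\mu\in{\cal O}$, where
\[
 f_+=\partial_\mu\log\gamma_\mu=\frac1{\mu-\lambda}+\frac1{1-\mu}\ ,\qquad
 f_-=\partial_{\bar\mu}\log\gamma_\mu=\frac\lambda{1-\bar\mu\lambda}-\frac1{1-\bar\mu}\ .
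\]
Let $\Lambda$ be a continuous complex linear functional whose real part
vanishes on ${\cal F}$. Then $\Lambda(f_+)+\overline{\Lambda(f_-)}=0$ for
$\mu\in{\cal O}$. The left-hand side is holomorphic in the annulus
$\varepsilon<|\mu|<1$, and the principal part of its Laurent series is
$\sum_{j\geq0}\Lambda(\lambda^j)\mu^{-j-1}$. So $\Lambda$ vanishes on
polynomials, and $\Lambda=0$. By the Hahn-Banach theorem ${\cal F}={\cal A}$.

Take four projectors $P^{(i)}$ forming a basis of the $2\times2$ matrices. By
the inverse function theorem the products $\prod_{i=1}^4\exp(f^{(i)}P^{(i)})$,
$f^{(i)}\in{\cal A}$, fill a neighbourhood of $I$. Thus ${\cal G}$ is open and
closed. The group $GL(2,{\cal A})$ is connected, because $h(r\lambda)$,
$0\leq r\leq1$, joins any element $h$ to a constant matrix. Hence
${\cal G}=GL(2,{\cal A})$.
\end{proof}

The next proposition turns an approximate Darboux matrix into a descendant. It
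is essential that the estimate depends neither on $\varepsilon$ nor on the
number of steps.

\begin{prop}\label{approx}
Let $n,\hat n\in\Sol(Q)$, let $K\subset\Omega$ be compact with $z_0\in K$, let
$0<\varepsilon\leq1/2$, and let ${\cal O}$ be as in Proposition~\ref{dense}.
Let $G:K\to GL(2,{\cal A})$ be continuous, with $G_0A=\hat AG_0$ and
\begin{equation}\label{small}
 \|G\,\Psi\,G(z_0)^{-1}\hat\Psi^{-1}-I\|<\delta\leq\tfrac14
 \qquad\mbox{for}\ z\in K,\ |\lambda|=\varepsilon\ .
\end{equation}
Then $n$ has a descendant $\tilde n$, with all parameters $\mu$ in ${\cal O}$,
such that $\|\tilde A-\hat A\|\leq40\,\delta\,\|\hat A\|$ on $K$.
\end{prop}

\begin{proof}
Choose $h$ in the subgroup of Proposition~\ref{dense} so close to $G(z_0)$
that $J=G\Psi h^{-1}\hat\Psi^{-1}$ still satisfies $\|J-I\|<\delta$. Then
$\|J^{-1}-I\|\leq4\delta/3$. The inverse of $I+(\gamma_\mu-1)P$ is
$\gamma_\mu^{-1}\big(I+(\gamma_\mu-1)(I-P)\big)$, so $h$ is a product of
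generators up to a scalar factor. Performing the corresponding transformations
\eqref{DB} one after another we get a descendant with
$\tilde\Psi={\cal D}\Psi h^{-1}$ and $\tilde A={\cal D}_0A{\cal D}_0^{-1}$,
where ${\cal D}(z)\in GL(2,{\cal A})$. Fix $z\in K$ and put
\[
 X=\tilde\Psi\hat\Psi^{-1}=\sum_{j=-\infty}^\infty X_j\lambda^j\ ,\qquad
 Y={\cal D}G^{-1}\in GL(2,{\cal A})\ .
\]
Then $X$ satisfies \eqref{real}, $X=YJ$ for $|\lambda|=\varepsilon$, and
$\tilde A=Y_0\hat AY_0^{-1}$.

Let $\|\cdot\|_{(r)}$ be the root mean square of the Hilbert-Schmidt norm over
the circle $|\lambda|=r$. Write $X=X_-+X_+$, where $X_-$ collects the negative
powers of $\lambda$. As $X$ is unitary for $|\lambda|=1$, we have
$\|X_+\|_{(\varepsilon)}\leq\|X\|_{(1)}=\sqrt2$. The function $XJ^{-1}=Y$ has
no negative powers, so $X_-=\big(X(I-J^{-1})\big)_-$ and
\[
 \|X_-\|_{(\varepsilon)}\leq\tfrac43\,\delta\,\big(\|X_-\|_{(\varepsilon)}+\sqrt2\big)\ ,
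 \qquad\mbox{whence}\quad \|X_-\|_{(\varepsilon)}\leq3\delta\ .
\]
In the same way $JX^{-1}=Y^{-1}$ gives
$\|(X^{-1})_-\|_{(\varepsilon)}\leq3\delta$. But
$X^{-1}=\sum X_j^\dagger\lambda^{-j}$ by \eqref{real}. Therefore
$\|X_j\|\leq3\delta\varepsilon^{|j|}$ for all $j\neq0$, and $X(1)=I$ implies
$\|X_0-I\|\leq6\delta$. Now $Y_0$ is the mean value of $XJ^{-1}$ over
$|\lambda|=\varepsilon$, so
$\|Y_0-X_0\|\leq\frac43\delta(3\delta+\sqrt2)\leq3\delta$. Thus
$\|Y_0-I\|\leq9\delta$, and likewise $\|Y_0^{-1}-I\|\leq9\delta$. These two
bounds give the required estimate.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume that the metric $|Q||dz|^2$ is complete on $\Omega$. Let ${\cal O}$ be
any non-empty open subset of $\{0<|\mu|<1\}$. For $n,\hat n\in\Sol(Q)$ the
following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\hat n$ is a limit of descendants of $n$,
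\item[\rm(b)] $\hat n$ is a limit of descendants of $n$ built with parameters
$\mu\in{\cal O}$ only,
\item[\rm(c)] $n$ and $\hat n$ are formally equivalent.
\end{itemize}
If all zeros of $Q$ are simple, they are also equivalent to
\begin{itemize}
\item[\rm(d)] $n$ and $\hat n$ have the same charges \eqref{charges}.
\end{itemize}
In particular, the closures of two orbits either coincide or are disjoint.
\end{theorem}

\begin{proof}
Obviously (b) implies (a), and (d) is covered by Proposition~\ref{periods}.

(a)$\Rightarrow$(c). We may assume that $Q$ has zeros. Let $n^{(k)}\to\hat n$,
where $n^{(k)}$ are descendants of $n$. On a simply connected
$\Omega'\Subset\Omega$ containing $z_0$ choose potentials $q^{(k)}\to\hat q$
by Proposition~\ref{gauge}(ii). Each $n^{(k)}$ is formally equivalent to $n$,
so the recursion \eqref{rec1}, \eqref{rec2} for the pair $q,q^{(k)}$ has a
solution. The operator $M$ has a closed range and a continuous inverse on it.
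By induction on $j$, the coefficients of these solutions converge to a
solution of the recursion for $q,\hat q$ on $\Omega'$. This solution is
unique, so by exhausting $\Omega$ we obtain (c).

(c)$\Rightarrow$(b). By Proposition~\ref{recover} it is enough to approximate
$\hat A$ uniformly on a given closed Jordan domain $K\subset\Omega$ with a
smooth boundary, containing $z_0$. Every point of $K$ can be joined to $z_0$
inside $K$ by a path of Euclidean length at most some $l$. Put
$c=l\,(1+\max_K|Q|)$ and fix $R$ such that
\begin{equation}\label{R}
 K\subset B_R\ ,\qquad R\geq20\,e\,c\ .
\end{equation}
The ball $B_{2R}$ is compact, so the normalized series $g$ satisfies
\eqref{gevrey}. We use the classical device of cutting a divergent series near
its least term. For large $N$ put
\[
 \varepsilon=\Big(\frac R{5eN}\Big)^2\ ,\qquad
 g^{[N]}=\sum_{j<N}g_j\lambda^j\ .
\]
All estimates below are uniform on $K$, with constants independent of $N$. By
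\eqref{gevrey},
\begin{equation}\label{terms}
 \|g_j\|\,\varepsilon^j\leq C\Big(\frac j{eN}\Big)^{2j}\leq Ce^{-2j}\ ,
 \qquad1\leq j\leq N\ .
\end{equation}
By dominated convergence,
$\sup_{|\lambda|\leq\varepsilon}\|g^{[N]}-g_0\|\to0$ as $N\to\infty$. Since
$g_0=I+\beta_0\e_+$, the matrix $g^{[N]}$ is invertible for
$|\lambda|\leq\varepsilon$, with a bounded inverse.

The equation $g'=\hat\xi g-g\xi$ shows that the error
$E=(g^{[N]})'-\hat\xi g^{[N]}+g^{[N]}\xi$ equals
\[
 E=\lambda^{N-1}[\e_+,g_N]-\sum_{j<N}\ \sum_{i\geq N-j}\lambda^{i+j}
 \big(\hat q_i\,\e_-\,g_j-q_i\,g_j\,\e_-\big)\ .
\]
We have $|q_i|,|\hat q_i|\leq C_1^{i+1}$ for some $C_1$, and
$C_1\varepsilon\leq e^{-2}$ for large $N$. So \eqref{terms} gives
$E=O(N^2e^{-2N})$ for $|\lambda|=\varepsilon$.

The matrix $\Phi=W\Psi W(z_0)^{-1}$ solves $\Phi'=\xi\Phi$, $\Phi(z_0)=I$.
Conjugation by ${\rm diag}(1,\lambda^{-1/2})$ turns $\xi$ into
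$\lambda^{-1/2}(\e_++q\e_-)$, and $|q|\leq1+\max_K|Q|$ for small $\lambda$.
Hence the Gronwall inequality and \eqref{R} give, for $|\lambda|=\varepsilon$,
\[
 \|\Phi^{\pm1}\|\leq\varepsilon^{-1/2}\exp(c\,\varepsilon^{-1/2})=O(Ne^{N/4})\ .
\]
The same holds for $\hat\Phi$. Integrating
$(\hat\Phi^{-1}g^{[N]}\Phi)'=\hat\Phi^{-1}E\Phi$ we obtain
\[
 g^{[N]}\Phi\,g^{[N]}(z_0)^{-1}\hat\Phi^{-1}-I
 =\hat\Phi\Big(\int_{z_0}^z\hat\Phi^{-1}E\Phi\,dz\Big)
 g^{[N]}(z_0)^{-1}\hat\Phi^{-1}=O(N^6e^{-N})\ .
\]
Put $G=\hat W^{-1}g^{[N]}W$. Then $G_0A=\hat AG_0$, because $g_0$ commutes
with $\e_+$, and
\begin{equation}\label{conj}
 G\Psi G(z_0)^{-1}\hat\Psi^{-1}
 =\hat W^{-1}\Big(g^{[N]}\Phi\,g^{[N]}(z_0)^{-1}\hat\Phi^{-1}\Big)\hat W\ .
\end{equation}
So \eqref{small} holds with $\delta=O(N^6e^{-N})$. For large $N$ the set
${\cal O}\cap\{|\mu|>\varepsilon\}$ is not empty, and
Proposition~\ref{approx} completes the proof.
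\end{proof}

\begin{rem}
Completeness was used only to satisfy \eqref{R} with $B_{2R}$ compact. So
(a)$\Rightarrow$(c) holds for every $Q\not\equiv0$. Moreover, one can fix a
small $R$ first and then take for $K$ a small disc around $z_0$. This gives a
local theorem for every $Q\not\equiv0$: the solution $\hat n$ is a limit of
descendants of $n$ on some neighbourhood of a given point if and only if $n$
and $\hat n$ are formally equivalent on some neighbourhood of that point.
\end{rem}

\begin{rem}
The metric is complete if $Q\,dz^2$ is lifted from a compact Riemann surface
to its universal cover. Thus Theorem~\ref{main} applies to the Gauss map of
every closed immersed surface of constant mean curvature and of positive genus.
\end{rem}

\section{Special solutions}

First we consider solutions on the whole plane with a polynomial $Q$. The
metric $|Q||dz|^2$ is then complete, and the invariants can be listed also for
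multiple zeros (compare \cite{Wu}).

\begin{prop}\label{poly}
Let $\Omega=\C$ and let $Q\not\equiv0$ be a polynomial of degree $m$.

{\rm (i)} If $m\leq1$, then the orbit of every $n\in\Sol(Q)$ is dense in
$\Sol(Q)$.

{\rm (ii)} If $m\geq2$, then formal gauge transformations bring the potential
of any $n\in\Sol(Q)$ to exactly one series of the form
\begin{equation}\label{normal}
 Q(z)+\sum_{j\geq1}c_j(z)\lambda^j\ ,\qquad
 c_j\ \mbox{polynomials},\quad\deg c_j\leq m-2\ .
\end{equation}
Two orbits have the same closure if and only if their series \eqref{normal}
coincide. Every finite series \eqref{normal} occurs, and no orbit is dense.
\end{prop}

\begin{proof}
For $m=0$ all elements of $\Sol(Q)$ are formally equivalent, and
Theorem~\ref{main} applies. Let $m\geq1$, and let ${\cal P}$ be the space of
polynomials of degree at most $m-2$, so that $\dim{\cal P}=m-1$. If
$M\beta\in{\cal P}$, then \eqref{Minv} shows that $\beta\to0$ at infinity, so
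$\beta=0$.

Join $z_0$ to the other zeros of $Q$ by simple arcs meeting only at $z_0$.
Loops in a neighbourhood of these arcs generate the fundamental group of
$\C\setminus\{Q=0\}$. So it is enough to check (B) along these arcs, and (A),
(B) amount to at most $m-1$ linear conditions. Consequently every entire
function is, in a unique way, the sum of some $Mb$ and an element of
${\cal P}$. The steps \eqref{step} for $j=0,1,\ldots$ now bring $q$ to the
form \eqref{normal}.

Suppose that two series \eqref{normal} are related by \eqref{ab}, with
$\alpha(z_0,\lambda)=1$. If $\beta_j$ is the first non-zero coefficient of
$\beta$, then $\alpha=1+O(\lambda^{j+1})$ and $M\beta_j=v_j\in{\cal P}$, which
is impossible. So $\beta=0$, $\alpha=1$ and $v=0$. Thus \eqref{normal} is a
complete invariant of formal equivalence, and for $m=1$ it reduces to $Q$. It
remains to apply Theorem~\ref{main} and Proposition~\ref{gauge}(iii).
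\end{proof}

The seed used in \cite{CC} is, up to symmetries, the helix
$(0,\sin4y,\cos4y)$. It has $Q=1$ and $a=1$, so the matrices in
\eqref{unitary} are constant. Its descendants, the multi-soliton solutions,
are therefore rational functions of exponentials. More generally, let $Q$ have
no zeros in $\Omega$ and let $w=\int_{z_0}^z\sqrt Q\,dz$. By conformal
invariance, $\Sol(Q)$ contains the helix
\begin{equation}\label{helix}
 n^\circ=\big(0,\ \sin(4\,{\rm Im}\,w),\ \cos(4\,{\rm Im}\,w)\big)\ .
\end{equation}
For this seed we can treat incomplete metrics as well.

\begin{prop}\label{soliton}
Let $Q$ have no zeros in $\Omega$. The orbit of \eqref{helix} is dense in
$\Sol(Q)$ if and only if $w$ is injective. In particular, every solution of
\eqref{model} with a constant $Q\neq0$, on any simply connected plane domain,
is a limit of multi-soliton solutions.
\end{prop}

\begin{proof}
If $w$ is injective, we take it as the coordinate, so that $Q=1$. Let
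$\hat n\in\Sol(1)$, and let $K\subset\Omega$ be a smooth closed Jordan domain
containing $z_0$. Fix $\varepsilon\leq1/2$ such that $\hat W$ is defined near
$K\times\{|\lambda|\leq\varepsilon\}$. By Taylor expansion in $\lambda$ and
the Runge theorem in $z$, the potential $\hat q$ is a uniform limit on this
set of polynomials $q(z,\lambda)$ with $q_0=1$. By
Proposition~\ref{gauge}(iii), each such $q$ is a potential of a solution $n$
defined on the whole plane. For $G=\hat W^{-1}W$ we have $G_0A=\hat AG_0$ and,
as in \eqref{conj},
\[
 G\Psi G(z_0)^{-1}\hat\Psi^{-1}=\hat W^{-1}\Phi\,\hat\Phi^{-1}\hat W\ .
\]
This tends to $I$ on $K\times\{|\lambda|=\varepsilon\}$ as $q\to\hat q$. By
Proposition~\ref{approx}, $\hat A$ is approximated on $K$ by the matrices
$\tilde A$ of descendants of such solutions $n$. These descendants are defined
on the whole plane, so by Proposition~\ref{poly}(i) they are limits of
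descendants of the helix.

Now let $w(z_1)=w(z_2)$ with $z_1\neq z_2$. The wave function of
\eqref{helix} depends on $z$ only through $w$. By \eqref{DB} the equality
$\Psi(z_1,\lambda)=\Psi(z_2,\lambda)$ holds for all descendants, and it passes
to their limits. Suppose that it holds for the solution with the potential
$q=Q$, given by Proposition~\ref{gauge}(iii). Then
$\Phi(z_2)\Phi(z_1)^{-1}=W(z_2)W(z_1)^{-1}$ is bounded as $\lambda\to0$. The
upper right entry of this matrix is $\psi(z_2)/\lambda$, where
\[
 \psi''=\lambda^{-1}Q\psi\ ,\qquad\psi(z_1)=0\ ,\qquad\psi'(z_1)=1\ .
\]
So $\psi(z_2)$ is an entire function of $1/\lambda$ which tends to zero at
infinity, and it must vanish identically. But its value at $1/\lambda=0$ is
$z_2-z_1\neq0$. Hence this solution is not a limit of descendants of
\eqref{helix}.
\end{proof}

\begin{rem}
The completeness assumption in Theorem~\ref{main} cannot be dropped. For
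$\Omega=\C$ and $Q=e^{2z}$ all elements of $\Sol(Q)$ are formally equivalent,
but the orbit of \eqref{helix} is not dense.
\end{rem}

\begin{rem}
For $\lambda=e^{i\kappa}$ the Sym-Tafel formula
$\Psi^{-1}\Psi_{,\kappa}|_{\kappa=0}$ gives a surface of constant mean
curvature (see \cite{CC,BDLQ}), with the differential
$-i(A\,dz+A^\dagger d\bar z)$. So our limits are also smooth limits of
surfaces. The helix corresponds to the round cylinder. By
Proposition~\ref{soliton}, near any non-umbilic point every surface of
non-zero constant mean curvature is a limit of iterated Darboux-B\"acklund
transforms of the cylinder. No closing conditions are imposed on these
transforms.
\end{rem}

\section{Conclusions}

We have described the closures of all orbits of the Darboux-B\"acklund
transformation on regular solutions of \eqref{model} whose Hopf differential
defines a complete metric. They are the classes of formal equivalence and, for
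simple zeros, the common level sets of the charges \eqref{charges}. Spectral
parameters from an arbitrarily small open set are sufficient. The proof rests
on two facts. First, the formal Darboux matrix diverges at a rate controlled
by the size of the domain (Proposition~\ref{growth}), so the error of its
truncation beats the exponential growth of the wave function. Second, the
reality condition gives a stability estimate which is uniform in the number of
transformations (Proposition~\ref{approx}).

Several questions remain open. The argument gives no bound for the number of
transformations needed to reach a given accuracy. For incomplete metrics we
have only the local theorem and Proposition~\ref{soliton}, and solutions for
which $a$ has zeros were not considered. It would also be interesting to
extend the method to the $O(N)$ and chiral models, where the proof of
Proposition~\ref{approx} should need little change.

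\end{document}
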